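\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F_2}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\DeclareMathOperator{\IZ}{IZ}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
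\DeclareMathOperator{\Sq}{Sq}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Zonotopal algebras as cohomology rings:\\ the cographical case and a counterexample beyond it}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Crowley, Dorpalen-Barry, Henriques, and Proudfoot realized the integral internal zonotopal algebra of a cographical vector arrangement as the cohomology ring of a space of configurations in $S^3$. We extend their theorem, with its equivariant refinement, to the central and external zonotopal algebras, to a family of rings interpolating between the three, and to every sphere $S^{2N+1}$. We then prove that the cographical hypothesis cannot be weakened to total unimodularity: there is a graphical arrangement whose integral internal zonotopal algebra is not the cohomology ring of any space.
\end{quote}}

\section{Introduction}
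Let $\chi:A\to\Lambda$ be a {\bf totally unimodular vector arrangement}, that is, a finite family of vectors spanning a lattice $\Lambda$, each subfamily of which spans a saturated sublattice. For a finite set $\cZ\subset\Lambda$, let $R(\cZ)$ be the ring of functions $\cZ\to\Z$, and let $R_i(\cZ)$ consist of those that agree with a rational polynomial of degree at most $i$. The associated graded ring $\gr R(\cZ)$ is the integral {\bf orbit harmonics ring} of $\cZ$.

Suppose that $\cZ$ is the set of lattice points in the interior of the zonotope $\sum_a[0,1]\chi(a)$, in a generic translate of it, or in the closed zonotope. Then $\gr R(\cZ)\otimes\Q$ is, respectively, the {\bf internal}, {\bf central}, or {\bf external zonotopal algebra} of $\chi$ \cite[Theorems 5.10, 3.9, 4.11]{HR}; see also \cite{AP}. In the internal case we follow \cite{CDHP} and write $\IZ(\chi;\Z):=\gr R(\cZ)$.

When $\chi$ is the cographical arrangement of a graph $\Gamma$, the main theorem of \cite{CDHP} identifies $\IZ(\chi;\Z)$ with the cohomology of a configuration space $X(SU(2),\Gamma)$, and the Rees algebra of $R(\cZ)$ with its circle-equivariant cohomology. Later work relates zonotopal algebras of arbitrary arrangements, in characteristic zero, to coherent sheaves \cite{CP1,CL} and to differential forms \cite{CP2}. To our knowledge, the topological theorem itself has not been extended. It leaves two questions: whether the other zonotopal algebras are cohomology rings, and whether the same holds for all totally unimodular arrangements. We answer the first positively for cographical arrangements, and the second negatively.

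\subsection{Twisted configuration spaces}
Let $\Gamma=(V,A,h,t)$ be a directed graph with a root in each component. Its {\bf cographical arrangement} sends an arrow $a$ to the class $\chi(a)\in\Lambda=H^1(\Gamma;\Z)$ of its indicator cochain. Choose a vector $c\in\R^A$, and declare each arrow to be {\bf open} or {\bf closed}. Put $J_a:=(c_a,c_a+1)$ or $J_a:=[c_a,c_a+1]$ accordingly, and let
$$\cZ:=\Lambda\cap\sum_{a\in A}J_a\,\chi(a).$$

Fix $N\geq1$, and let $S^{2N+1}$ be the unit sphere in $\C\oplus\C^N$. Given $\kappa:V\to S^{2N+1}$, write $x_a:=e^{2\pi ic_a}\kappa(t(a))$ and $y_a:=\kappa(h(a))$. The {\bf twisted configuration space} $X=X(\Gamma)$ consists of the pairs of maps $\kappa:V\to S^{2N+1}$ and $n:A\to S^{2N+1}$ such that
\begin{itemize}
\item $\kappa$ sends every root to $(1,0)$;
\item $y_a$ is the reflection of $x_a$ in the real hyperplane $n_a^\perp$;
\item the real inner product $\langle n_a,x_a\rangle$ is negative if $a$ is open, and nonpositive if $a$ is closed.
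\end{itemize}
If $x_a\neq y_a$, then $n_a$ is the direction of $y_a-x_a$. An open arrow therefore just imposes the condition $x_a\neq y_a$, while a closed arrow permits a collision and records its direction. The circle $\T$ acts on $X$ through scalar multiplication on $\C^N$, and we write $H^*_\T(*;\Z)=\Z[u]$.

\begin{theorem}\label{positive}
For all choices as above, restriction to the fixed point set induces ring isomorphisms
$$H^*(X;\Z)\cong\gr R(\cZ)\qquad\text{and}\qquad H^*_\T(X;\Z)\cong\bigoplus_{j\geq0}u^jR_{\lfloor j/N\rfloor}(\cZ),$$
where $R_i/R_{i-1}$ lies in degree $2Ni$. Moreover, every element of $R_i(\cZ)$ extends to an integer valued polynomial of degree at most $i$ on $\Lambda$.
\end{theorem}

\begin{example}
If $N=1$, $c=0$, and all arrows are open, then $X=X(SU(2),\Gamma)$ and we recover \cite[Theorem 1.9]{CDHP}. A generic $c$ gives an integral form of the central zonotopal algebra. Taking $c=0$ and all arrows closed gives an integral form of the external one.
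\end{example}

The proof, in Section \ref{sec:positive}, uses the equivariant filtration and the deletion--contraction strategy of \cite{CDHP}. The additional observation is that the Gysin map becomes a difference operator on the fixed point set. This removes the need to know any Hilbert series in advance.

\subsection{Beyond cographical arrangements}\label{sec:example}
Begin with six vertices $0,\ldots,5$. For each of the fifteen pairs $i<j$, add six new vertices, arranged with $i$ and $j$ in a {\bf ladder} with two horizontal {\bf rails} and four vertical {\bf rungs}:
$$\begin{array}{ccccccc}
v&-&i&-&j&-&w\\
|&&|&&|&&|\\
v'&-&i'&-&j'&-&w'
\end{array}$$
Let $\Omega$ be the resulting set of $96$ vertices. Each ladder has one middle square and two outer squares. To a square we associate the function $\delta$ on the edges of the complete graph $K_\Omega$ that is $1$ on its four sides, $-1$ on its two diagonals, and $0$ elsewhere. For positive integers $P$ and $Q$, put
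$$\lambda:=P\sum_{\text{all squares}}\delta\;+\sum_{\text{outer squares}}\delta\qquad\text{and}\qquad m:=Q-\lambda.$$
When $Q$ is large, $m$ is positive. Let $\{t_u\}$ be the standard basis of $\Z^\Omega$, and let $\chi_m$ consist of $m(uv)$ copies of $t_u-t_v$ for each edge $uv$. This arrangement is graphical, hence totally unimodular.

\begin{theorem}\label{negative}
Let $P$ be a sufficiently large multiple of $4$, and let $Q$ be a power of $2$ that is sufficiently large in terms of $P$. Then $\IZ(\chi_m;\Z)$, with its degrees doubled, is not isomorphic to the integral cohomology ring of any space. The same holds if its degrees are multiplied by $2N$, for any $N\geq1$.
\end{theorem}

It follows that the Rees algebra is not the equivariant cohomology of any $\T$-space, as an algebra over $\Z[u]$. Indeed, the Gysin sequence would identify the ordinary cohomology of such a space with $\IZ(\chi_m;\Z)$.

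\begin{remark}
The failure is an integral phenomenon, since $\IZ(\chi_m;\Z)\otimes\Q$ is a rational cohomology ring by \cite{Qu}. We do not give explicit values of $P$ and $Q$, and we do not classify the arrangements for which $\IZ(\chi;\Z)$ is a cohomology ring.
\end{remark}

Here is the idea of the proof. A space with the given cohomology must have $\Sq^2=0$, and therefore provides a lift of the ring to the first Postnikov truncation of the sphere spectrum. Every module then has an obstruction to lifting, which vanishes for the dual of the ring. Modulo 2, the top part of this dual depends only on the last binary digits of the multiplicities, so it also contains information about negative multiplicities. These let us isolate a diagram of modules indexed by the partitions of six points. A parity count shows that the diagram does not lift. The algebra is carried out in Section \ref{sec:algebra}, and the topology in Section \ref{sec:obstruction}.

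\section{Twisted configuration spaces}\label{sec:positive}
Cohomology has integer coefficients in this section.

\subsection{Fixed points}
A point of $X$ is fixed if and only if every $\kappa(v)$ and $n_a$ lies in $S^1\subset\C$, and the action is free elsewhere. At a fixed point there is a unique $s_a\in J_a$ with $n_a=ie^{\pi i(s_a-c_a)}x_a$, and the reflection condition reads $\kappa(h(a))=e^{2\pi is_a}\kappa(t(a))$. Given $s$, such a map $\kappa$ exists if and only if $s$ has integer periods, and it is then unique. Thus
$$X^\T=\Big\{s\in\prod J_a\;\Big|\;\theta(s):=\sum s_a\chi(a)\in\Lambda\Big\}.$$
The map $\theta:X^\T\to\cZ$ is surjective with convex fibers, so $H^*_\T(X^\T)=R(\cZ)[u]$.

Suppose that $H^*(X)$ is torsion-free and concentrated in degrees divisible by $2N$. Then $H^*_\T(X)$ is free over $\Z[u]$, and its quotient by $u$ is $H^*(X)$. Since $X$ is finite dimensional and the action is free off $X^\T$, restriction to $X^\T$ is an isomorphism in high degrees, hence injective in all degrees. Consequently
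$$H^{2j}_\T(X)=u^jF_{\lfloor j/N\rfloor}$$
for an exhaustive multiplicative filtration $F_0\subset F_1\subset\cdots$ of $R(\cZ)$, called the {\bf equivariant filtration}. Each $F_i$ is saturated, because $F_i/F_{i-1}\cong H^{2Ni}(X)$ is torsion-free for all $i$.

We may normalize $c$ in two ways. Adding an integer to $c_a$ preserves $X$ and translates $\cZ$. If $\varphi:V\to\R$ vanishes on the roots, then multiplying $\kappa(v)$ by $e^{2\pi i\varphi(v)}$ and $n_a$ by $e^{2\pi i\varphi(h(a))}$ changes $c$ by the coboundary of $\varphi$, and preserves $\cZ$ and $\theta$. We may therefore prescribe $c_a$ for any one arrow that is not a loop.

\subsection{Deletion and contraction}
\begin{lemma}\label{easy}
Contracting a bridge, or deleting a loop with $c_a\notin\Z$, preserves the equivariant homotopy type of $X$ and the filtered ring $R(\cZ)$, compatibly with $\theta$. If there is an open loop with $c_a\in\Z$, then $X$ and $\cZ$ are empty.
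\end{lemma}

\begin{proof}
A loop splits off a summand $\Z\chi(a)$ of $\Lambda$ and a factor $J_a\cap\Z$ of $\cZ$. It satisfies $x_a\neq y_a$ everywhere if $c_a\notin\Z$, and nowhere otherwise. This proves the statements about loops.

If $a$ is a bridge, then $\chi(a)=0$. Normalize so that $c_a=1/2$, and suppose that the tail is on the side of the root; the other case is symmetric. Slide $n_a$ along the shortest arc to $-x_a$. Then $y_a$ traces a smooth path. Lift it to a path in $U(N+1)$ starting at the identity, using the standard invariant connection on $U(N+1)\to S^{2N+1}$, and apply this path to all the data beyond the bridge. Unitary maps commute with scalars, so we remain in $X$. This is an equivariant deformation retraction onto the locus $n_a=-x_a$, which is $X(\Gamma/a)$.
\end{proof}

Now let $a$ be an arrow that is not a bridge, with $c_a=0$. Assume that either $a$ is closed, or all arrows are open and $a$ is not a loop. We use one prime for objects associated with the deletion $\Gamma\setminus a$, and two for the contraction $\Gamma/a$. Then $\Lambda'=\Lambda/\Z\chi(a)$, and $\Lambda''$ is a direct summand of $\Lambda$.

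\begin{lemma}\label{gysin}
If $H^*(X')$ and $H^*(X'')$ are torsion-free and concentrated in degrees divisible by $2N$, then so is $H^*(X)$. Furthermore, there are exact sequences
$$0\longrightarrow F_i'\longrightarrow F_i\overset{\partial}{\longrightarrow}F''_{i-1}\longrightarrow0,$$
where the first map is pullback along $\cZ\to\cZ'$, and $\partial f(z)=f(z+\chi(a))-f(z)$.
\end{lemma}

\begin{proof}
We identify $X''$ with the locus $\kappa(h(a))=\kappa(t(a))$ in $X'$. Let $E\to X''$ be the pullback of the unit tangent bundle of $S^{2N+1}$ along $\kappa(h(a))$.

If $a$ is closed, then $X\to X'$ is a proper map of semialgebraic sets. It is a homeomorphism away from $X''$, and the preimage of $X''$ is $E$. If all arrows are open, then $X''$ is a closed submanifold of $X'$ with complement $X$, and $E\subset X$ is the boundary of an invariant tubular neighborhood. In both cases, gluing the disk bundle to $X$ along $E$ produces a space with an equivariant map to $X'$ that is a homotopy equivalence. The Thom isomorphism gives a long exact sequence
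$$\cdots\to H^j(X')\to H^j(X)\to H^{j-2N}(X'')\to H^{j+1}(X')\to\cdots,$$
and likewise equivariantly. The middle map restricts to $E$ and integrates over the fibers. For parity reasons, both sequences break into short exact sequences.

The fiber of $E$ over a fixed point lying above $z\in\cZ''$ is the unit sphere in $\R\oplus\C^N$. At its two poles, $s_a$ is equal or close to $0$ and to $1$, so they lie above $z$ and $z+\chi(a)$. By the localization formula, $u^{Ni}f$ integrates to $\pm u^{N(i-1)}\partial f(z)$. The sign depends only on the orientation of $S^{2N+1}$.
\end{proof}

\subsection{Comparing the filtrations}
\begin{proof}[Proof of Theorem \ref{positive}]
Let $\tilde R_i\subset R(\cZ)$ consist of the restrictions of integer valued polynomials on $\Lambda$ of degree at most $i$. Its saturation is $R_i(\cZ)$. We show by induction on $|A|$ that $H^*(X)$ is torsion-free and concentrated in degrees divisible by $2N$, and that $F_i=\tilde R_i$. Since $F_i$ is saturated, this proves the theorem.

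The case $A=\emptyset$ is trivial. Unless Lemma \ref{easy} applies, we can normalize $c$ and apply Lemma \ref{gysin} to some arrow $a$, chosen closed if possible. It remains to compare the filtrations.

We first claim that linear functions lie in $F_1$. The group $\Lambda^*=H_1(\Gamma)$ is generated by the fundamental cycles of a spanning forest. Forgetting arrows is an equivariant map, so by induction we may assume that $\Gamma$ is a forest plus one arrow. As there are no bridges, the arrows then form a single cycle. Identify $\Lambda$ with $\Z$ so that $\chi(a)=1$. The set $\cZ$ is an interval of integers, and $\cZ''=\{z\mid z,z+1\in\cZ\}$. By Lemma \ref{gysin}, some $f\in F_1$ has $\partial f=1$. This $f$ is the identity function plus a constant, which proves the claim.

Since $F$ is multiplicative and saturated, we obtain $\tilde R_i\subset F_i$. Conversely, let $f\in F_i$. By induction, $\partial f$ extends to an integer valued polynomial on $\Lambda$ of degree at most $i-1$. Complete $\chi(a)$ to a basis of $\Lambda$ and expand this polynomial in products of binomial coefficients. Pascal's rule then provides $g\in\tilde R_i$ with $\partial g=\partial f$. Hence $f-g$ is pulled back from $F_i'=\tilde R_i'$, and $f\in\tilde R_i$.
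\end{proof}

\section{Zonotopal algebra in characteristic two}\label{sec:algebra}
From now on we use the notation of Section \ref{sec:example}. Thus $4$ divides $P$, and $Q$ is a power of $2$ that is large compared with $P$. The lattice $\Lambda$ is spanned by the vectors $t_u-t_v$. For $U\subset\Omega$, let $x_U\in\Lambda^*$ be the indicator function of $U$. A {\bf cut} is a nonempty proper subset $U$, taken up to complement. For a function $\mu$ on edges, let $d_\mu(U)$ be the sum of its values on the edges that cross $U$.

Let $S$ be the free divided powers ring on $\Lambda^*$. We call its grading the {\bf weight}. A bar denotes reduction modulo 2, and $^\vee$ denotes the graded dual. The ring $S$ acts on rational functions on $\Lambda^*$ by the rule
$$p(t+z\alpha)=\sum_n z^n(\alpha^{[n]}p)(t).$$
This identifies $S^\vee$ with $\Sym\Lambda$; a homogeneous function of degree $n$ has weight $-n$. For a polynomial $p$, let $\deg_Up$ be the degree in $z$ of $p(t+zx_U)$.

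Put $B:=\IZ(\chi_m;\Z)$. By \cite[Section 2.4]{CDHP}, $B=S/I$, where $I$ is the saturation, as an abelian group, of the ideal generated by the elements $x_U^{d_m(U)-1}$. In particular, $B$ agrees with $S$ in weights at most $94Q$, and
\begin{equation}\label{dual}
B^\vee=\{p\in\Sym\Lambda\mid\deg_Up\leq d_m(U)-2\text{ for all cuts }U\}.
\end{equation}

\subsection{The Schubert variety}
For each edge $e=uv$ of $K_\Omega$, put $z_e:=t_u-t_v$. These functions embed $\Spec\Sym\bar\Lambda$ in $\prod_e\PP^1$. The closure $Y$ is the {\bf Schubert variety} of the arrangement \cite{AB}.

A point of $Y$ determines a partition of $\Omega$, in which $u\sim v$ when $z_{uv}\neq\infty$. The components of the boundary are the divisors $D_U$, consisting of the points whose partition refines $\{U,\Omega\setminus U\}$. For a partition $\pi$, let $\Lambda_\pi\subset\Lambda$ be spanned by the $z_e$ with $e$ inside a block, and let $O_\pi\subset Y$ be the open set on which these coordinates are finite. Choosing one vertex in each block gives an isomorphism
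\begin{equation}\label{product}
O_\pi\cong\Spec\Sym\bar\Lambda_\pi\times Y_\pi,
\end{equation}
where $Y_\pi$ is the Schubert variety of the complete graph on the chosen vertices. Indeed, every other coordinate is recovered using the translation action of $\mathbb A^1$ on $\PP^1$.

The projection of $Y$ onto $95$ of the factors is birational if those edges form a spanning tree, and is not dominant otherwise. Thus $Y$ is multiplicity-free. Brion's theorem \cite[Theorem 1]{Br}, valid in any characteristic, then says the following. The variety $Y$ is normal and Cohen--Macaulay, and $H^{>0}(\cO_Y)=0$. The inverse of an ample bundle from $\prod\PP^1$ has cohomology only in top degree. Finally, $Y$ degenerates flatly to the reduced union of the coordinate subproducts indexed by spanning trees. The theorem also applies to $Y_\pi$, so
\begin{equation}\label{sections}
R\Gamma(O_\pi,\cO)=\Sym\bar\Lambda_\pi.
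\end{equation}

For a partition with two blocks, we have $Y_\pi=\PP^1$. It follows from \eqref{product} that a polynomial $p$ has a pole of order $\deg_Up$ along $D_U$, and that the dualizing sheaf is $\omega=\cO(-2\sum D_U)$. It also follows that $\cO(\mu):=\cO(\sum d_\mu(U)D_U)$ is the restriction of the line bundle of multidegree $\mu$. We regard $\cO(\mu)$ and $\omega(\mu)$ as sheaves of rational functions. Translations preserve each $D_U$, so $\bar S$ acts on these sheaves. Their \v Cech complexes for the standard affine cover are complexes of graded $\bar S$-modules.

The next lemma is a version in characteristic 2 of a result of \cite{CP1}.

\begin{lemma}\label{omega}
We have $\bar B^\vee=H^0(Y,\omega(m))$.
\end{lemma}

\begin{proof}
Equation \eqref{dual} gives the inclusion $\subset$, as well as the analogous equality over $\Q$. By Serre duality and Brion's theorem, $\dim H^0(\omega(m))$ is the absolute value of the Euler characteristic of $\cO(-m)$. The degeneration shows that this number is independent of the field.
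\end{proof}

\subsection{A vanishing lemma}
Unless stated otherwise, $\Ext$ denotes weight-preserving Ext in the derived category of graded $S$-modules, even when the arguments are $\bar S$-modules. A {\bf window} of a complex $M$ is the subquotient given by an interval of weights, such as the quotient $M_{\leq k}$ or the subcomplex $M_{>k}$. A {\bf shift} may change both weight and cohomological degree.

Free resolutions show that $\Ext^*(M_{>k},M'_{\leq k})=0$. They also show that Ext groups between complexes concentrated in a finite interval $J$ can be computed over the triangular matrix ring $\bigoplus_{i\leq j\in J}S_{j-i}$. If $J$ has length less than $Q$, they are therefore the same over $S$ and over $B$.

Suppose that $M$ and $M'$ are bounded complexes of $\bar S$-modules whose cohomology is finite in each weight and vanishes in sufficiently negative weights. Then the groups $\Ext^i(M_{\leq k},M'_{\leq k})$ are finite, so the Milnor sequence gives
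\begin{equation}\label{limit}
\Ext^i(M,M')=\varprojlim_k\Ext^i(M_{\leq k},M'_{\leq k}).
\end{equation}
All of these statements also hold for diagrams indexed by a finite poset.

For $0\neq y\in\bar\Lambda^*$, let $G_y\subset\bar S$ be the subring spanned by the divided powers of $y$. The following argument is familiar from the theory of the Steenrod algebra \cite{Ma}.

\begin{lemma}\label{vanishing}
Let $M$ and $M'$ be graded $\bar S$-modules. Suppose that $y^{[n]}M=0$ for all $n>0$, and that $M'$ is free over $G_y$ with weights bounded below. Then $\Ext^*(M,M')=0$.
\end{lemma}

\begin{proof}
The ring $G_y$ is the union of the exterior algebras $E_j$ spanned by the $y^{[n]}$ with $n<2^j$, and it is free over each of them. Since $E_j$ is self-injective with socle spanned by $y^{[2^j-1]}$, we have
$$\RHom_{G_y}(\F,M')=R\varprojlim_j\RHom_{E_j}(\F,M')=R\varprojlim_j\;y^{[2^j-1]}M'.$$
In each weight, the terms of this tower are eventually zero. Change of rings along $\bar S\to\bar S\otimes_{G_y}\F$ now gives $\RHom_{\bar S}(M,M')=0$. Finally, $\RHom_S(M,M')=\RHom_{\bar S}(\bar S\otimes^L_SM,M')$, and both cohomology modules of $\bar S\otimes_S^LM$ are isomorphic to $M$.
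\end{proof}

\subsection{Negative multiplicities}
Let $Z_e\subset Y$ be the divisor $z_e=0$, and let $Z:=\sum Z_e$. Define
$$\cL:=\omega(-\lambda),\qquad L:=R\Gamma(Y,\cL),\qquad T:=H^0(Y\setminus Z,\cL).$$
These depend on $P$ but not on $Q$. The variety $Y\setminus Z$ is affine, with coordinates $z_e^{-1}$ of weight $1$. Hence $T$ is finite in each weight, its weights are bounded below, and there is a restriction map $L\to T$.

\begin{proposition}\label{approx}
\begin{enumerate}
\item The complex $L$ is a shift of $R\Gamma(Y,\cO(\lambda))^\vee$.
\item For fixed $l$ and large $Q$, the module $T_{\leq l}$ is a shifted window of $\bar B^\vee$.
\item For large $l$, the map $\Ext^3(L,L)\to\Ext^3(L,T_{\leq l})$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Leibniz rule, the cup product $L\otimes R\Gamma(\cO(\lambda))\to R\Gamma(\omega)$ is $\bar S$-linear. The target is a shift of $\F$, so (1) is Serre duality.

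Let $f:=\prod z_e$. The module $T$ is the increasing union of the spaces $H^0(Y,\cL(QZ))$, and Lemma \ref{omega} identifies these with $f^{-Q}\bar B^\vee$. Since $Q$ is a power of $2$, multiplication by $f^{-Q}$ commutes with the elements of $\bar S$ of weight less than $Q$. This proves (2).

For (3), order the edges, and pass from $L$ to $T$ by allowing poles along one $Z_e$ at a time. Let $e=uv$ and $y=x_{\{u\}}$. Translation by $y$ identifies the open set $z_e\neq\infty$ with $\mathbb A^1\times Z_e$, and there $\cL$ is pulled back from $Z_e$. The cone of the step corresponding to $e$ therefore has cohomology
$$z_e^{-1}\F[z_e^{-1}]\otimes H^*\Big(Z_e\setminus\bigcup_{e'<e}Z_{e'},\;\cL|_{Z_e}\Big),$$
with $G_y$ acting on the first factor. That factor is free, since $y^{[n]}z_e^{-1}=z_e^{-n-1}$. The second factor is finitely generated over $\F[z_{e'}^{-1}\mid e'<e]$, because the variety is projective over this ring. Its weights are thus bounded below.

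The complex $L$ is a finite iterated extension of shifts of $\F$. Lemma \ref{vanishing} gives $\Ext^*(L,L)\cong\Ext^*(L,T)$, and (3) follows from \eqref{limit} and the finiteness of $\Ext^3(L,L)$.
\end{proof}

\subsection{A cube of quotients}
Let $\cC:=\{\text{rails},\text{rungs},\text{both}\}^{15}$, regarded as the poset of faces of a cube of dimension $15$. An element $\sigma$ selects some edges from each ladder. Let $\pi_\sigma$ be the partition of $\Omega$ into the connected components of the selected edges.

If a ladder has only its rungs selected, then $\{v,v'\}$ is a block. If it has only its rails selected, then its lower rail is a block. It follows that
\begin{equation}\label{faces}
\pi_\tau\text{ refines }\pi_\sigma\quad\Longleftrightarrow\quad\tau\text{ is a face of }\sigma.
\end{equation}
Let $S_\sigma:=(\Sym\Lambda_{\pi_\sigma})^\vee$, a torsion-free quotient of $S$. These modules form a diagram $S_\bullet$, with a surjection $S_\sigma\to S_\tau$ whenever $\tau$ is a face of $\sigma$. The homotopy colimit of $\bar S_\bullet$ is the cellular chain complex
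$$K:=\bigoplus_{\sigma\in\cC}\bar S_\sigma[\dim\sigma].$$
We write $\Ext_\cC$ for Ext in the derived category of diagrams.

\begin{proposition}\label{retract}
For fixed $k$ and large $P$, the complex $K_{\leq k}$ is a retract, in the derived category of $\bar S$-modules, of a shifted window of $L$.
\end{proposition}

\begin{proof}
For a square with upper side $pq$ and lower side $p'q'$, we have
$$d_\delta(U)=\langle x_U,\;t_p-t_{p'}-t_q+t_{q'}\rangle^2.$$
Thus $\sum d_\lambda(U)D_U$ is an effective Cartier divisor, and the complement $O$ of its support is independent of $P$. Its multiplicities tend to infinity with $P$, so $R\Gamma(O,\cO)=\varinjlim_PR\Gamma(Y,\cO(\lambda))$.

Write $[p]$ for the block containing $p$ in the partition of a point of $Y$. The point lies in $O$ if and only if, in each ladder, the formal difference $[p]-[p']$ is the same for all four rungs. If this difference is zero, then each rung lies in a block. If it is not, then each rail lies in a block. Hence $O$ is the intersection, over all ladders, of the sets $O_{\rm rails}\cup O_{\rm rungs}$.

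All the open immersions here are affine. Tensoring the fifteen Mayer--Vietoris resolutions and applying \eqref{sections}, we obtain $R\Gamma(O,\cO)\simeq K^\vee$.

Now restrict to the weights $[-k,0]$. The corresponding triangular $\F$-algebra has finite global dimension, so this window of $K^\vee$ is a perfect complex. Its identity map therefore factors through every sufficiently late term of the colimit. Dualize and apply Proposition \ref{approx}(1).
\end{proof}

\begin{proposition}\label{cube}
There exists $k\geq2$ such that every class in the kernel of
$$\Ext^3_\cC\big((\bar S_\bullet)_{\leq k},(\bar S_\bullet)_{\leq k}\big)\longrightarrow\Ext^3(K_{\leq k},K_{\leq k})$$
vanishes after truncation to weights at most $2$.
\end{proposition}

\begin{proof}
We show that $\Ext^*_\cC(\bar S_\bullet,\bar S_\bullet)\to\Ext^*(K,K)$ is an isomorphism. By \eqref{limit}, the kernels in the statement then form an inverse system of finite groups with limit zero, which implies the proposition.

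Let $\Z_\sigma$ be the diagram with $\Z$ at $\sigma$ and zero elsewhere; its homotopy colimit is $\Z[\dim\sigma]$. After filtering $\bar S_\bullet$, it suffices to treat the pair $\Z_\sigma\otimes\bar S_\sigma$ and $\Z_\tau\otimes\bar S_\tau$. For this pair, the map is
$$\RHom_\cC(\Z_\sigma,\Z_\tau)\otimes\RHom(\bar S_\sigma,\bar S_\tau)\longrightarrow\RHom(\bar S_\sigma,\bar S_\tau)[\dim\tau-\dim\sigma].$$

Suppose that $\tau$ is a face of $\sigma$ of codimension $c$. The interval between them is Boolean, so $\RHom_\cC(\Z_\sigma,\Z_\tau)\simeq\Z[-c]$. The product of the $\Ext^1$ classes along a maximal chain maps to a product of incidence numbers, which is $\pm1$. The map is therefore an isomorphism.

If $\tau$ is not a face of $\sigma$, then the source is zero. By \eqref{faces}, some block $U$ of $\pi_\sigma$ is not a union of blocks of $\pi_\tau$. The positive divided powers of $y=x_U$ annihilate $\bar S_\sigma$, while $\bar S_\tau$ is free over $G_y$. The target is then zero by Lemma \ref{vanishing}.
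\end{proof}

\subsection{Derivations}
The following proposition will force $\Sq^2$ to vanish.

\begin{proposition}\label{rigid}
Let $D$ be a derivation of $\bar B$ that raises weight by $1$ and vanishes on $\bar B_1$. Then $D=0$.
\end{proposition}

Let $0\neq\alpha\in\bar\Lambda^*$. After choosing a complement to $\alpha$, we can write any homogeneous $g\in\bar S$ uniquely as $\sum c_s\alpha^{[s]}$, with each $c_s$ in the divided powers ring of the complement. Let $\ord_\alpha g$ be the least $s$ with $c_s\neq0$. If $s=\ord_\alpha g$, if $r$ is a polynomial invariant under translation by $\alpha$, and if $\ell_1,\ldots,\ell_s$ are linear forms with $\ell_i(\alpha)=1$, then
\begin{equation}\label{test}
\langle g,\,r\ell_1\cdots\ell_s\rangle=\langle c_s,r\rangle.
\end{equation}
The right-hand side is nonzero for some such $r$.

\begin{lemma}\label{independent}
Let $\alpha_1,\ldots,\alpha_l\in\bar\Lambda^*$ be independent, with $l\geq5$, and let $\alpha_0$ be their sum. Suppose that $g_0,\ldots,g_l\in\bar S_{2h+1}$ sum to zero, where $h\geq1$, and that $\ord_{\alpha_i}g_i>h$ for all $i$. Then every $g_i$ is zero.
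\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $g_0$. Suppose that $g_0\neq0$, and let $s=\ord_{\alpha_0}g_0$. Extend $\alpha_1,\ldots,\alpha_l$ to a basis, with dual coordinates $w_i$. Choose $r$ in \eqref{test} to be a monomial in the forms $w_i-w_1$ for $i\leq l$ and $w_i$ for $i>l$. Its degree is $2h+1-s\leq h$, so its degrees in $w_1,\ldots,w_l$ sum to at most $2h$.

Since $lh-2h\geq2h+1\geq s$, we can choose $\ell_1,\ldots,\ell_s$ among $w_1,\ldots,w_l$ so that $r\ell_1\cdots\ell_s$ has degree at most $h$ in each of these variables. This polynomial pairs trivially with $g_1,\ldots,g_l$ but not with $g_0$, a contradiction.
\end{proof}

\begin{lemma}\label{order}
Let $U$ be a cut, and let $0\neq g\in\bar I$ have weight $s+w$, where $s=\ord_{x_U}g$. Suppose that $w\leq5$, or that $|U|=1$ and $w\leq64Q+1$. Then $s\geq d_m(U)-1$.
\end{lemma}

\begin{proof}
Otherwise, take $\ell_1,\ldots,\ell_s$ in \eqref{test} to be $s$ of the $d_m(U)$ vectors of $\chi_m$ that cross $U$, and lift $r$ to an $x_U$-invariant integer polynomial of degree $w$. The product $p$ has $\deg_Up\leq d_m(U)-2$.

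For any other cut $U'$, some edge of $K_\Omega$ crosses $U'$ but not $U$, and there are at least $94$ such edges if $|U|=1$. Counted with multiplicity, there are at least $w+2$. Hence $\deg_{U'}p\leq d_m(U')-2$. By \eqref{dual}, $p$ annihilates $\bar I$, contradicting \eqref{test}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
The unit $E_\alpha(z):=\sum\alpha^{[n]}z^n\in\bar B[z]$ is exponential in both $\alpha$ and $z$, so $DE_\alpha/E_\alpha$ is additive in both. Therefore
\begin{equation}\label{derivation}
D\alpha^{[n]}=\sum_bf_b(\alpha)\,\alpha^{[n-b]},
\end{equation}
where $b$ ranges over powers of $2$ and $f_b:\bar\Lambda^*\to\bar B_{b+1}$ is linear. We know that $f_1=0$, and we must show that every $f_b$ vanishes. For $b\leq64Q$, we regard $f_b$ as taking values in $\bar S$.

Let $v$ be a vertex, let $\alpha=x_v:=x_{\{v\}}$, and let $e=d_m(\{v\})-1$. Then $94Q<e<96Q$. Every vertex lies in one or five outer squares, so $e\equiv2\pmod4$. Expand $f_b(\alpha)=\sum_{j\leq b}f_{b,j}\alpha^{[b-j]}$ as above, with $f_{b,j}$ of weight $j+1$. For $e\leq n<128Q$, we have $\alpha^{[n]}=0$ in $B$, so the right-hand side of \eqref{derivation} lies in $\bar I$. Applying Lemma \ref{order} and putting $s=n-j$, we obtain
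\begin{equation}\label{conditions}
\sum_{j\leq b\leq64Q}\binom{s}{b-j}f_{b,j}=0\qquad\text{whenever }e-j\leq s<e\text{ and }s+j<128Q.
\end{equation}

Suppose that $2h\leq64Q$ is a power of $2$ and that $f_b=0$ for $2h<b\leq64Q$. We claim that
\begin{equation}\label{claim}
\ord_\alpha f_{2h}(\alpha)\geq h,\quad\text{with strict inequality if }h\nmid e.
\end{equation}
For $h<j\leq2h$, choose $s\in[e-h,e)$ with $s\equiv-1\pmod h$. This is allowed in \eqref{conditions}; in the extreme case $h=32Q$, we have $s=64Q-1$. By Lucas's theorem $\binom{s}{2h-j}$ is odd, so $f_{2h,j}=0$. For $j=h$, we get $\binom shf_{2h,h}=f_{h,h}$ for all $s\in[e-h,e)$. If $h\nmid e$, then $\binom sh$ takes both parities on this interval, so $f_{2h,h}=0$. This proves \eqref{claim}.

The only linear relation among the $x_v$ is that their sum is zero. By \eqref{claim}, Lemma \ref{independent}, and descending induction, $f_b=0$ for $8\leq b\leq64Q$. Next take $s=e-1\equiv1\pmod4$ and $j=1,2$ in \eqref{conditions}. This gives $f_{2,1}=f_{2,2}=0$, so $f_2=0$ by Lemma \ref{independent}. For $b\geq128Q$, apply \eqref{derivation} to $x_v^{[b]}=0$. Since $x_v^{[b-4]}=0$, ascending induction gives $f_b=0$.

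Only $f_4$ remains. Lemma \ref{order} now yields \eqref{conditions} for $\alpha=x_U$ and $e=d_m(U)-1$, for any cut $U$ and with no upper bound on $s+j$. If $|U|=2$, then $e$ is odd, so \eqref{claim} gives $\ord_{x_U}f_4(x_U)>2$. Applying Lemma \ref{independent} to the $48$ pairs of any perfect matching, we find that $f_4(x_u+x_v)=0$ for all $u\neq v$.

Thus $g=f_4(x_v)$ is independent of $v$, and $\ord_{x_v}g\geq2$ for all $v$ by \eqref{claim}. Expanding $g$ in a basis of $\bar\Lambda^*$ containing three of the $x_v$, we see that each of its terms has weight at least $6$. Since $g$ has weight $5$, it is zero.
\end{proof}

\section{The obstruction}\label{sec:obstruction}
Assume throughout this section that $X$ is a space with $H^*(X;\Z)\cong B$, where $B_n$ lies in degree $2Nn$. We will reach a contradiction.

\subsection{Lifting modules}
Since $B$ is torsion-free, $H^*(X;\F)=\bar B$. If $N>1$, then $\Sq^2=0$ for degree reasons. If $N=1$, then $\Sq^1=0$, so $\Sq^2$ is a derivation. It sends $\alpha\in\bar B_1$ to $\alpha^2=2\alpha^{[2]}=0$, and so it vanishes by Proposition \ref{rigid}. Let $\eta\in\pi_1\mathbb S$ be the Hopf class.

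\begin{lemma}\label{ring}
There is a graded $\mathbb E_1$-ring spectrum $\tilde B$ whose only homotopy groups are $\pi_0\tilde B=B$ and $\pi_1\tilde B=\bar B$, and on which multiplication by $\eta$ is reduction modulo $2$.
\end{lemma}

\begin{proof}
The ring spectrum $\tau_{\leq1}\mathbb S$ is the fiber of $\Sq^2:H\Z\to\Sigma^2H\F$. Let $E$ be the ring spectrum of maps from $X_+$ to $\tau_{\leq1}\mathbb S$. Since $\Sq^2=0$ on $X$, the homotopy groups of $E$ are $\pi_{-2Nn}E=B_n$ and $\pi_{1-2Nn}E=\bar B_n$. Multiplication by $\eta$ on $\tau_{\leq1}\mathbb S$ factors through the reduction $\Sigma H\Z\to\Sigma H\F$, so it acts as stated.

The Whitehead filtration $\tau_{\geq-2Nn}E$ is multiplicative, so its associated graded is a graded ring spectrum. To obtain $\tilde B$, smash it weight by weight with $\bigoplus_n\mathbb S^{2Nn}$, the free associative algebra on $\mathbb S^{2N}$.
\end{proof}

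We now construct an obstruction class of the kind studied in \cite{BKS,Sa}. The cofiber sequence $\tilde B\to B\to\Sigma^2\bar B$ shows that the first three homotopy groups of $B\otimes_{\tilde B}B$ are $B$, $0$, and $\bar B$. With $\Phi:=\tau_{\leq2}(B\otimes_{\tilde B}B)$, we thus have a cofiber sequence of bimodule spectra
$$\Sigma^2\bar B\longrightarrow\Phi\longrightarrow B\longrightarrow\Sigma^3\bar B.$$
Tensoring the last map with a complex $M$ of graded $B$-modules gives a natural class
$$o(M)\in\Ext^3_B(M,\bar B\otimes^L_BM).$$
If $M$ is a complex of $\bar B$-modules, we compose with the action map to obtain $\bar o(M)\in\Ext_B^3(M,M)$. These classes come from natural transformations of exact functors. They are therefore defined for diagrams, and are compatible with shifts and finite homotopy colimits.

\begin{lemma}\label{formal}
We have $\bar o(\bar B^\vee)=0$. If $\bar o(M)=0$, then $\bar o$ vanishes on every retract and every window of $M$. If $M$ is a diagram of torsion-free modules with $\bar o(\bar M)=0$, then $o(M)=0$.
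\end{lemma}

\begin{proof}
The module $\bar B^\vee$ is coinduced from the abelian group $\F$, so $\Ext^3_B(-,\bar B^\vee)=\Ext^3_\Z(-,\F)=0$. The statement about retracts follows from naturality. So does the one about windows, because $\Ext^*_B(M_{>k},M_{\leq k})=0$. Finally, $o(M)$ is the composite of the reduction $M\to\bar M$ with $\bar o(\bar M)$.
\end{proof}

\begin{lemma}\label{lift}
Let $M=(S_\bullet)_{\leq2}$, and suppose that $o(M)=0$. Then there is a diagram $\tilde M$ of graded left $\tilde B$-modules, with a map $\tilde B\to\tilde M$ from the constant diagram, that induces the quotient maps $B\to M$ on $\pi_0$ and $\bar B\to\bar M$ on $\pi_1$.
\end{lemma}

\begin{proof}
By hypothesis, $\Sigma^2\bar M\to\Phi\otimes_BM$ has a $B$-linear retraction. Let $\tilde M$ be the fiber of the $\tilde B$-linear composite
$$M\longrightarrow B\otimes_{\tilde B}M\longrightarrow\Phi\otimes_BM\longrightarrow\Sigma^2\bar M.$$
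For the constant diagram $B$, the map $B\to\Sigma^2\bar B$ on the right tensor factor provides a retraction, and the same construction returns $\tilde B$. The failure of the two retractions to commute with $B\to M$ comes from a class in $\Ext^2_{\cC,B}(B,\bar M)=\varprojlim^2\bar M_0$, where the subscript denotes weight zero. This group vanishes, since the whole cube is an initial object of the indexing category. We thus obtain the required map of fibers.
\end{proof}

\subsection{Six points}
\begin{proposition}\label{six}
No diagram as in the conclusion of Lemma \ref{lift} exists.
\end{proposition}

The proof ends with two parity counts in the style of van Kampen \cite{vK} and Conway--Gordon \cite{CG}.

\begin{proof}
Suppose that $\tilde M$ exists. To a partition $\pi$ of $\{0,\ldots,5\}$, associate the face of the cube that selects ``both'' in the ladder of $i,j$ if they lie in the same block, and ``rungs'' otherwise. We obtain modules $M_\pi$ and $\tilde M_\pi$, with maps from coarser partitions to finer ones.

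Define $\rho:\Omega\to\{0,\ldots,5\}$ by sending the left half of each ladder to $i$ and the right half to $j$. Put $\alpha_i:=x_{\rho^{-1}(i)}$ and $\alpha_U:=\sum_{i\in U}\alpha_i$. Call $U\subset\{0,\ldots,5\}$ {\bf adapted} to $\pi$ if it is a union of blocks. In that case, $\alpha_U$ and $\alpha_U^{[2]}$ annihilate $M_\pi$.

\medskip\noindent{\em Step 1: Objects.}
We work in fundamental groupoids of spectra. These are symmetric monoidal under addition, with isomorphism classes $\pi_0$ and automorphism groups $\pi_1$. Interchanging the summands of $\sy\oplus\sy$ represents $\eta[\sy]$.

Choose objects $\sx_i$ of $\tilde B_1$ representing $\alpha_i$. Choose objects $\sy_i$ and $\sy_{ij}=\sy_{ji}$ of $\tilde B_2$ representing $\alpha_i^{[2]}$ and $\alpha_i\alpha_j$, for $i\neq j$. Fix isomorphisms $\sx_i\sx_j\cong\sy_{ij}$ and $\sx_i\sx_i\cong\sy_i\oplus\sy_i$. The objects
$$\sx_U:=\bigoplus_{i\in U}\sx_i\qquad\text{and}\qquad\sy_U:=\bigoplus_{i\in U}\sy_i\;\oplus\bigoplus_{\{i,j\}\subset U}\sy_{ij}$$
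represent $\alpha_U$ and $\alpha_U^{[2]}$. We write $UV$ for the union of disjoint sets $U$ and $V$. Expanding products and matching summands gives isomorphisms
\begin{equation}\label{isos}
\sy_{UV}\longrightarrow\sy_U\oplus\sy_V\oplus\sx_U\sx_V\qquad\text{and}\qquad\sx_U\sx_U\longrightarrow\sy_U\oplus\sy_U.
\end{equation}
In the first, the matching is unique. In the second, we send $\sx_i\sx_j$ to the first copy of $\sy_U$ if $i<j$, and to the second if $i>j$. The two summands of $\sx_i\sx_i$ go to the two copies in order.

\medskip\noindent{\em Step 2: Defects.}
A {\bf trivialization} of an object at $\pi$ is an isomorphism from its image in $\tilde M_\pi$ to $0$. An isomorphism between trivialized objects determines an automorphism of $0$, that is, an element of $\pi_1\tilde M_\pi=\bar M_\pi$. We call this its {\bf defect}. Defects are additive under sums and composition, and compatible with refinement of $\pi$. Reordering trivialized summands has defect zero. The defect of an automorphism is the image of its class in $\pi_1\tilde B$.

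Choose trivializations of $\sx_U$ and $\sy_U$ at the coarsest partition to which $U$ is adapted, and push them forward to all finer ones. Trivialize each product $\sx_W\sx_U$ using its right factor and the module structure.

When all sets involved are adapted to $\pi$, the distributivity isomorphisms have defect zero. For $\sx_{UV}\sx_W\cong\sx_U\sx_W\oplus\sx_V\sx_W$, this holds by naturality. For $\sx_W\sx_{UV}\cong\sx_W\sx_U\oplus\sx_W\sx_V$, the defect is $\alpha_W$ times the defect of $\sx_{UV}\cong\sx_U\oplus\sx_V$, and $\alpha_W$ annihilates $\bar M_\pi$.

Let $r(U,V)\in\bar S_2$ and $q(U)\in\bar S_2$ be lifts of the defects of the two maps in \eqref{isos}, each computed at the coarsest partition to which its arguments are adapted. We claim that, for disjoint sets $U,V,W$ adapted to $\pi$, the following hold in $\bar M_\pi$:
\begin{align}
r(U,V)+r(UV,W)+r(U,VW)+r(V,W)&=0,\label{cocycle}\\
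q(UV)+q(U)+q(V)+r(U,V)+r(V,U)&=\sum_{i\in U,\;j\in V,\;i>j}\alpha_i\alpha_j.\label{sign}
\end{align}

For \eqref{cocycle}, split $\sy_{UVW}$ in two ways into $\sy_U\oplus\sy_V\oplus\sy_W\oplus\sx_U\sx_V\oplus\sx_U\sx_W\oplus\sx_V\sx_W$. No summand $\sy_i$ or $\sy_{ij}$ is repeated, so the two isomorphisms agree.

For \eqref{sign}, compare two isomorphisms
$$\sx_{UV}\sx_{UV}\longrightarrow(\sy_U\oplus\sy_V\oplus\sx_U\sx_V)\oplus(\sy_V\oplus\sy_U\oplus\sx_V\sx_U).$$
The first passes through $\sy_{UV}\oplus\sy_{UV}$, and has defect $q(UV)+r(U,V)+r(V,U)$. The second distributes the product and then applies \eqref{isos} to $\sx_U\sx_U$ and $\sx_V\sx_V$; it has defect $q(U)+q(V)$. They differ by interchanging the two copies of $\sy_{ij}$ exactly when $i\in U$, $j\in V$, and $i>j$. Each interchange contributes $\eta\alpha_i\alpha_j$, which proves \eqref{sign}.

\medskip\noindent{\em Step 3: Counting.}
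For disjoint pairs $a,b\subset\{0,\ldots,5\}$, let $\pi$ have blocks $a$, $b$, and two singletons. Pairing with the polynomial $z_az_b$ is a linear functional $\langle-\rangle_{a,b}$ on $\bar S_2$ that factors through $\bar M_\pi$. We use two identities modulo 2:
\begin{itemize}
\item[(i)] the sum of $z_a$ over the three pairs in a three-element set is zero;
\item[(ii)] the sum of $z_az_b$ over the three splittings of a four-element set into pairs is zero.
\end{itemize}
Define
$$\varepsilon:=\sum\langle r(a,b)\rangle_{a,b}\in\F,$$
summed over ordered pairs $(a,b)$ of disjoint pairs in $\{1,\ldots,5\}$.

Apply $\langle-\rangle_{a,b}$ to \eqref{sign} with $(U,V)=(a,b)$, and sum over the unordered pairs $\{a,b\}$ in $\{1,\ldots,5\}$. The terms $q(ab)$ cancel by (ii), and the terms $q(a)$ and $q(b)$ cancel by (i). The left-hand side is therefore $\varepsilon$. On the right, $\{a,b\}$ contributes $1$ exactly when $a$ and $b$ interlace. This happens once in each of the five four-element subsets, so $\varepsilon=1$.

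Next apply $\langle-\rangle_{a,b}$ to \eqref{cocycle} with $(U,V,W)=(\{i\},a,b)$. Sum over all disjoint triples $(i,a,b)$ in $\{0,\ldots,5\}$ with $0\notin\{i\}\cup a$. The terms $r(i,a)$ cancel by (i) as $b$ varies. The terms $r(ia,b)$ cancel by (i) as $a$ varies inside the set $ia$. The terms $r(i,ab)$ cancel by (ii), since the three splittings of $ab$ occur equally often. The term $r(a,b)$ occurs twice if $0\in b$, and once otherwise. Hence $\varepsilon=0$, a contradiction.
\end{proof}

\subsection{The counterexample}
\begin{proof}[Proof of Theorem \ref{negative}]
Choose $k$ as in Proposition \ref{cube}, and then any multiple $P$ of $4$ large enough for Proposition \ref{retract}. Choose $l$ as in Proposition \ref{approx}(3), larger than every weight in the cohomology of $L$. Finally, take $Q$ large enough for Propositions \ref{approx}(2) and \ref{rigid}, larger than $k$, and larger than the length of an interval containing the weights of $L$ and $T_{\leq l}$. None of these choices depends on $X$ or $N$. The complexes below may all be regarded as complexes of $\bar B$-modules, without changing the Ext groups that we use.

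Suppose that $X$ exists. By Proposition \ref{approx}(2) and Lemma \ref{formal}, we have $\bar o(T_{\leq l})=0$. By naturality, $\bar o(L)$ maps to zero in $\Ext^3(L,T_{\leq l})$, so Proposition \ref{approx}(3) gives $\bar o(L)=0$. Proposition \ref{retract} and Lemma \ref{formal} then give $\bar o(K_{\leq k})=0$.

This last class is the image of $\bar o((\bar S_\bullet)_{\leq k})$ under the homotopy colimit functor. Proposition \ref{cube} yields $\bar o((\bar S_\bullet)_{\leq2})=0$, and hence $o((S_\bullet)_{\leq2})=0$ by Lemma \ref{formal}. Lemma \ref{lift} now produces a diagram that Proposition \ref{six} forbids.
\end{proof}

\begin{thebibliography}{CDHP}
\bibitem[AB]{AB} F. Ardila and A. Boocher, \emph{The closure of a linear space in a product of lines}, J. Algebraic Combin. \textbf{43} (2016).
\bibitem[AP]{AP} F. Ardila and A. Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. \textbf{362} (2010); correction, \textbf{367} (2015).
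\bibitem[BKS]{BKS} D. Benson, H. Krause, and S. Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. \textbf{356} (2004).
\bibitem[Br]{Br} M. Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. \textbf{331} (2003), arXiv:math/0211028.
\bibitem[CG]{CG} J. H. Conway and C. McA. Gordon, \emph{Knots and links in spatial graphs}, J. Graph Theory \textbf{7} (1983).
\bibitem[CDHP]{CDHP} C. Crowley, G. Dorpalen-Barry, A. Henriques, and N. Proudfoot, \emph{The geometry of zonotopal algebras I: cohomology of graphical configuration spaces}, arXiv:2502.12768.
\bibitem[CL]{CL} C. Crowley and M. Larson, \emph{Cohomological aspects of power ideals}, arXiv:2604.06601.
\bibitem[CP1]{CP1} C. Crowley and N. Proudfoot, \emph{The geometry of zonotopal algebras II: Orlik--Terao algebras and Schubert varieties}, arXiv:2505.05324.
\bibitem[CP2]{CP2} C. Crowley and N. Proudfoot, \emph{Whitehouse representations and canonical forms}, arXiv:2612.12165.
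\bibitem[HR]{HR} O. Holtz and A. Ron, \emph{Zonotopal algebra}, Adv. Math. \textbf{227} (2011).
\bibitem[Ma]{Ma} H. R. Margolis, \emph{Spectra and the Steenrod algebra}, North-Holland, 1983.
\bibitem[Qu]{Qu} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. \textbf{90} (1969).
\bibitem[Sa]{Sa} S. Sagave, \emph{Universal Toda brackets of ring spectra}, Trans. Amer. Math. Soc. \textbf{360} (2008), arXiv:math/0611808.
\bibitem[vK]{vK} E. R. van Kampen, \emph{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933).
\end{thebibliography}
\end{document}
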